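\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Lindblad Plus From Feynman-Vernon and the Decay of Its Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the Feynman-Vernon influence functional the exact master equation made of a Lindblad term and a memory term, and determine when the memory fades. The bath is Gaussian, and the system has any finite dimension and is arbitrarily driven. Our bounds depend only on the bath correlation function. If this function decays as $t^{-p}$ with $p>2$ and has a small first moment, the exact kernel is also $O(t^{-p})$, and our expansion for it converges geometrically, uniformly in time. For $p=2$, which includes the Ohmic bath down to zero temperature, the kernel is $O(t^{-2+O(\alpha)})$ at small coupling $\alpha$, and a correction of order $\alpha$ to the exponent is unavoidable. For every zero-temperature sub-Ohmic bath of the standard family, at every nonzero coupling, there is a qubit whose kernel grows exponentially. The Ohmic bath is therefore the exact threshold for fading memory.
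\end{abstract}

\maketitle

\section{Introduction}

An open quantum system can be described by the influence functional of Feynman and Vernon (FV) \cite{FV,CL}, which keeps the whole history, or by the Lindblad equation \cite{Lindblad,GKS}, which keeps none of it. Magpantay \cite{Magpantay} proposed to join the two by adding a memory integral to the Lindblad equation. He called the result Lindblad Plus and read its terms off the FV exponent. As Section II explains, that reading gives the kernel only to lowest order in the coupling. The exact kernel is that of Nakajima and Zwanzig \cite{Nakajima,Zwanzig}. The equation is useful when this kernel decays, since old memory can then be dropped, as in the transfer tensor method \cite{CerrilloCao}.

Decay of the exact kernel is usually observed or assumed. Ivander, Lindoy and Lee \cite{Ivander} expressed the discrete-time kernel through the influence functional. They found numerically that it decays like the bath correlations at weak coupling, and noted that a general analysis is difficult. The results of Refs.~\cite{Brandner,Liu} start from hypotheses on the kernel itself. Davies \cite{Davies} controlled the kernel on the time scale of the weak coupling limit. De Roeck and Kupiainen \cite{DRK} reached all times with a polymer expansion, but they estimate the state, for a fixed undriven system whose Markov approximation is mixing.

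The closest results that are uniform in the system concern truncated kernels. The residual of the lowest-order kernel was bounded in Refs.~\cite{ML,NR}, and Agerskov and Nathan \cite{AN} extended this to every order $n$. Their bound at order $n$ requires $n$ moments of the correlation function and carries a factor $n!$. For power-law correlations it therefore stops at a finite order. For the zero-temperature Ohmic bath it does not apply, because the first moment diverges.

This paper bounds the exact kernel $K$, at all times and for all systems at once. Theorem~\ref{th:exact} identifies the Hamiltonian, the Lindbladian and the kernel at any coupling. Theorem~\ref{th:moment} treats baths with a small first moment and needs no higher moment. Theorem~\ref{th:ohmic} treats inverse-square correlations. Theorem~\ref{th:example} shows that these results cannot be extended to slower decay. For a zero-temperature bath with spectral density $J(\omega)=\alpha\omega^\sigma e^{-\omega}$ and one coupling operator of norm at most one, they read as follows.
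\begin{center}
\begin{tabular}{l|l|l}
bath & every system, with any driving & some undriven qubit\\ \hline
$\sigma>1$ & $K=O(t^{-1-\sigma})$ if $4\alpha\Gamma(1+\sigma)<\sigma-1$ & $K\neq O(t^{-p})$ for $p>1+\sigma$\\
$\sigma=1$ & $K=O(t^{-2+240\alpha})$ if $\alpha\le 1/480$ & $K\neq O(t^{-2+q})$ for $q<4\alpha<1$\\
$0<\sigma<1$ & no decay bound holds & $K$ grows exponentially, for any $\alpha>0$
\end{tabular}
\end{center}

The method is to reset the bath gradually, so that every intermediate bath is physical and unitarity can be used in place of a sum over diagrams. Interpolations that preserve positivity come from constructive field theory \cite{Brydges}, and were applied to the spin-boson model in imaginary time in Ref.~\cite{Abdesselam}. The chain of overlapping correlations that results resembles the lace expansion \cite{BS}. We adapt these ideas to the real-time memory kernel. The Ohmic case needs a further step, in which a reset is spread over a time interval and then sharpened scale by scale.

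Section II defines the Lindblad Plus equation. Section III sets up the FV theory and four rules for manipulating it. Section IV solves a dephasing model, which gives the last column of the table. Sections V and VI prove the general bounds, and Section VII concludes.

\section{Lindblad Plus}

The system is finite dimensional and $\hbar=1$. All norms of superoperators are diamond norms, so channels and left or right multiplication by a contraction have norm at most one. Let $\Phi(t,s)$ be the reduced evolution when the system is put in contact with the unperturbed bath at time $s$. It is a continuously differentiable family of channels with $\Phi(s,s)=1$. We say that it obeys a Lindblad Plus equation if, for all $t\ge s$,
\begin{equation}\label{LP}
\partial_t\Phi(t,s)=\cL_t\Phi(t,s)+\int_s^t dr\,K(t,r)\Phi(r,s).
\end{equation}
Here $\cL_t$ is a Lindblad generator, continuous in $t$, and $K$ is locally bounded and independent of $s$. The superoperator $K$ collects the terms called $M$ and $N$ in Ref.~\cite{Magpantay}. Kernels that agree for each $t$ and almost every $r$ are identified.

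The following standard facts on Volterra equations show that the terms of Eq.~\eqref{LP} are well defined, and that a bound on the kernel controls the dynamics.

\begin{proposition}\label{prop}
(i) The family $\Phi$ determines $\cL$ and $K$ uniquely.
(ii) Let $\tilde\Phi$ solve Eq.~\eqref{LP} with a locally bounded kernel $\tilde K$ such that $\int_s^t\|\tilde K(t,r)-K(t,r)\|dr\le\eta$ for all $t$. Then $\|\tilde\Phi(t,s)-\Phi(t,s)\|\le e^{\eta(t-s)}-1$.
\end{proposition}

\begin{proof}
(i) Setting $t=s$ gives $\cL_s$. Let $\Delta(r)$ be the difference of two kernels at fixed $t$. Then $\int_s^t\Delta(r)\Phi(r,s)dr=0$ for all $s<t$. Differentiation in $s$ gives $\Delta(s)=\int_s^t\Delta(r)\partial_s\Phi(r,s)dr$ almost everywhere, and Gronwall's inequality gives $\Delta=0$.

(ii) Substitution in Eq.~\eqref{LP} verifies
\[
\tilde\Phi(t,s)=\Phi(t,s)+\int_s^tdu\,\Phi(t,u)\int_s^udr\,[\tilde K-K](u,r)\,\tilde\Phi(r,s).
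\]
Since $\|\Phi\|=1$, Gronwall's inequality gives $\|\tilde\Phi(r,s)\|\le e^{\eta(r-s)}$. Inserting this on the right proves the claim.
\end{proof}

Equation (13) of Ref.~\cite{Magpantay} solves the memory equation by placing the kernel in the exponent of a path integral. This is not exact. A coherence exposed to static Gaussian noise of variance $w$ has the FV factor $\exp(-\int_0^tdu\int_0^udv\,w)=e^{-wt^2/2}$. The equation $\dot\varphi=-w\int_0^t\varphi$ has instead the solution $\cos(\sqrt w\,t)$, and the two differ at order $w^2$. The kernel must therefore be constructed in another way.

\section{Feynman-Vernon Theory}

In the interaction picture of the bath, the Hamiltonian is
\begin{equation}
H_S(t)+\sum_iX_i(t)\otimes B_i(t),\qquad X_i=X_i^\dagger,\quad\|X_i\|\le1 .
\end{equation}
The sum is finite, and $H_S$ and the $X_i$ are continuous in time but otherwise arbitrary. The bath is bosonic and Gaussian, with continuous means $m_i(t)$ and covariance
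\begin{equation}\label{cov}
\langle B_i(u)B_j(v)\rangle-m_i(u)m_j(v)=D_{ij}\,\delta(u-v)+C_{ij}(u,v).
\end{equation}
The function $C$ is continuous and need not be stationary. The covariance \eqref{cov} is positive semidefinite, which forces $D\ge0$, but $C$ alone need not be positive. When $D\neq0$ the model is defined by smoothing the covariance and removing the smoothing. The bath enters our estimates only through a bounded function $c$ with
\begin{equation}\label{c}
4\sum_{ij}|C_{ij}(u,v)|\le c(u-v)\qquad(u\ge v).
\end{equation}

The means and the white part of the covariance give the generator
\begin{equation}\label{L}
\cL_t\rho=-i\Big[H_S+\sum_im_iX_i,\rho\Big]+\sum_{ij}D_{ij}\Big(X_j\rho X_i-\tfrac12\{X_iX_j,\rho\}\Big),
\end{equation}
whose propagator we call $\cU$. The rest of the FV exponent consists of \emph{chords}. A chord $(u,v)$, with $u>v$, is the pair of vertices
\begin{equation}\label{W}
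W(u,v)=-\sum_{ij}\big[X_i^L(u)-X_i^R(u)\big]\big[C_{ij}(u,v)X_j^L(v)-C_{ij}(u,v)^*X_j^R(v)\big],
\end{equation}
where $L$ and $R$ denote left and right multiplication. Let $\cT$ put all vertices in chronological order and fill the gaps between $s$ and $t$ with $\cU$. The FV formula is $\Phi(t,s)=\cT\exp\iint_{s<v<u<t}W(u,v)$.

We need a more general object. A \emph{multiplier} is a real, symmetric, positive semidefinite kernel $\kappa(u,v)$ with $0\le\kappa\le1$ and $\kappa(u,u)=1$, continuous except on finitely many lines $u=\text{const}$ or $v=\text{const}$. Convex combinations of multipliers are multipliers, and so are products, by Schur's theorem. An example is the sharp reset $\chi_r(u,v)$, equal to $1$ if $u,v<r$ or $u,v\ge r$, and to $0$ otherwise. For a finite list $\Pi$ of marked chords in $[s,t]$, put
\begin{equation}\label{gen}
\Phi[\kappa;\Pi](t,s)=\cT\Big[\prod_{(u,v)\in\Pi}W(u,v)\;\exp\iint_{s<v<u<t}du\,dv\,\kappa(u,v)W(u,v)\Big].
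\end{equation}
The exponential series converges absolutely, because its $n$th term is bounded by a constant times $(\iint c)^n/n!$.

\begin{lemma}\label{lem}
Let $\kappa$ and $\psi$ be multipliers.

(a) $\|\Phi[\kappa;\Pi](t,s)\|\le\prod_{(u,v)\in\Pi}c(u-v)$.

(b) $\partial_t\Phi(t,s)=\cL_t\Phi(t,s)+\int_s^tdr\,\Phi[1;(t,r)](t,s)$.

(c) With $\kappa^\theta=\kappa\,[\theta+(1-\theta)\psi]$, and all terms taken on $[s,t]$,
\begin{equation}\label{interp}
\Phi[\kappa;\Pi]=\Phi[\kappa\psi;\Pi]+\int_0^1d\theta\iint_{s<v<u<t}du\,dv\;\kappa(u,v)\,[1-\psi(u,v)]\;\Phi[\kappa^\theta;\Pi\cup(u,v)].
\end{equation}

(d) If all marked chords lie in $[r,t]$ and $\kappa(u,v)=1$ for $u,v<r$, then
$\Phi[\kappa\chi_r;\Pi](t,s)=\Phi[\kappa;\Pi](t,r)\,\Phi(r,s)$.
\end{lemma}

\begin{proof}
Parts (b) and (c) follow by differentiating the series with respect to $t$ and $\theta$. In (d) no chord crosses $r$, so the chronological product factorizes there.

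For (a), first let $D=0$. By Schur's theorem $\kappa C$ is positive semidefinite, so $\kappa(u,v)C_{ij}(u,v)=\langle f_i(u),f_j(v)\rangle$ for piecewise continuous vectors $f_i(u)$ in a Hilbert space. Take the fields $B_i(u)=m_i(u)+a(f_i(u))+a^\dagger(f_i(u))$ on the Fock space over it. The Dyson series converges on finite-particle vectors and defines a unitary propagator for system and bath.

By Wick's theorem, Eq.~\eqref{gen} is obtained by starting the bath in the vacuum, evolving with this propagator, inserting the marked vertices at their times, and tracing out the bath. Each marked chord is a sum of pairs of multiplications by contractions, with coefficients whose moduli sum to at most $c(u-v)$. All other operations are channels. This proves (a) for $D=0$.

For $D\neq0$, convolve the covariance \eqref{cov} in both arguments with a smooth even probability density of small support. The result is continuous and positive semidefinite, so the argument above applies to its product with $\kappa$, with the marked chords left unchanged. As the support shrinks, each chord coming from the $\delta$ function collapses to a point, at which $\kappa=1$. It carries half of the weight of the $\delta$ function, and Eq.~\eqref{W} turns it into the dissipator in Eq.~\eqref{L}. Configurations with another vertex inside such a chord have vanishing weight. The series are dominated uniformly by an exponential series, so they converge to Eq.~\eqref{gen}, and the bound passes to the limit.
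\end{proof}

For $\kappa=1$, rule (b) and estimates like (a) underlie Refs.~\cite{ML,NR,AN}. What matters here is that (a) survives the interpolation (c) and contains no factor that grows with $t-s$.

\section{A Simple Example}

Consider a zero-temperature bath with $D=0$, zero mean and
\begin{equation}\label{family}
C(t)=\int_0^\infty J(\omega)e^{-i\omega t}d\omega=\frac{\alpha\,\Gamma(1+\sigma)}{(1+it)^{1+\sigma}},\qquad J(\omega)=\alpha\omega^\sigma e^{-\omega},
\end{equation}
where $\alpha,\sigma>0$. Couple it to a qubit through $X=\operatorname{diag}(x_1,x_2)$, and let $H_S=\alpha\Gamma(\sigma)X^2$ be the usual counterterm. This is the pure dephasing model \cite{BP}. All vertices are diagonal, so $\Phi(t,0)$ multiplies $|1\rangle\langle2|$ by
\begin{equation}\label{phi}
\varphi(t)=\exp\big[-(x_1-x_2)^2\re G(t)-i(x_1^2-x_2^2)\im G(t)\big],\qquad
G(t)=\int_0^\infty\frac{J(\omega)}{\omega^2}\,(1-e^{-i\omega t})\,d\omega .
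\end{equation}
Explicitly, $G=\alpha\Gamma(\sigma-1)[1-(1+it)^{1-\sigma}]$ for $\sigma\neq1$, and $G=\alpha\ln(1+it)$ for $\sigma=1$.

The kernel constructed in Section V is diagonal too, and depends only on $t-r$. Let $K_{12}$ be its eigenvalue on $|1\rangle\langle2|$, so that $|K_{12}|\le\|K\|$, and put $h=\alpha\Gamma(\sigma)(x_1^2-x_2^2)$. If $K_{12}(t)=O(e^{\lambda t})$ with $\lambda\ge0$, the Laplace transform of Eq.~\eqref{LP} is
\begin{equation}\label{laplace}
\big[z+ih-\hat K_{12}(z)\big]\,\hat\varphi(z)=1\qquad(\re z>\lambda).
\end{equation}

\begin{theorem}\label{th:example}
For the bath \eqref{family} the following hold.

(i) If $\sigma>1$ and $X=\operatorname{diag}(1,0)$, then $K_{12}$ is not $O(t^{-p})$ for any $p>1+\sigma$.

(ii) If $\sigma=1$, $4\alpha<1$ and $X=\operatorname{diag}(1,-1)$, then $K_{12}$ is not $O(t^{-2+q})$ for any $q<4\alpha$.

(iii) If $0<\sigma<1$ and $X=\operatorname{diag}(1,1-\delta)$, with $\delta>0$ small enough depending on $\alpha$ and $\sigma$, then
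$\limsup_{t\to\infty}t^{-1}\ln|K_{12}(t)|>0$.
\end{theorem}

\begin{proof}
(i) The function $\nu=J/\omega^2$ has a finite integral $N$. Thus $\varphi=e^{-G}=\int m(d\omega)e^{-i\omega t}$, where $m=e^{-N}(\delta_0+\nu+\nu*\nu/2+\cdots)$ is a positive measure on $[0,\infty)$. Also $\varphi(t)\to e^{-N}$ as $t\to\infty$.

Suppose $K_{12}=O(t^{-p})$, and choose a noninteger $q$ with $\sigma<q<p-1$. By Eq.~\eqref{laplace}, $R=1/\hat\varphi$ extends to a function of H\"older class $C^q$ on $\re z\ge0$. Since $z\hat\varphi(z)\to e^{-N}$ as $z\downarrow0$, we have $R(0)=0$ and $R'(0)=e^N$. Now use
\[
\re R=|R|^2\re\hat\varphi,\qquad \re\hat\varphi(x-i\omega)=\int\frac{x\,m(d\omega')}{x^2+(\omega-\omega')^2},
\]
and let $x\downarrow0$. For $\omega<0$ this gives $\re R(-i\omega)=0$. For small $\omega>0$ it gives
$\re R(-i\omega)\ge\pi e^{-N}\nu(\omega)|R(-i\omega)|^2\ge\text{const}\cdot\omega^\sigma$.
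A $C^q$ function that vanishes for $\omega<0$ is $O(\omega^q)$, which is a contradiction.

(ii) Put $a=4\alpha$. Then $h=0$ and $\varphi=(1+t^2)^{-a/2}$, so $\hat\varphi(z)\sim\Gamma(1-a)z^{a-1}$ as $z\downarrow0$. Suppose $K_{12}=O(t^{-2+q})$, where we may take $0<q<a$. Equation~\eqref{laplace} gives $\hat K_{12}(z)\sim-z^{1-a}/\Gamma(1-a)$, and in particular $\hat K_{12}(0)=0$. But the assumed decay gives $\hat K_{12}(z)-\hat K_{12}(0)=O(z^{1-q})$, which is a contradiction.

(iii) Put $b=1-\sigma$, so that $G=A[(1+it)^b-1]$ with $A>0$. Define $T$ by $2\delta A\sin(\pi b/2)\,T^b=1$. As $\delta\to0$, Eq.~\eqref{phi} gives $\varphi(Tr)\to e^{-ir^b}$ for every $r$, while $|\varphi|\le1$. Hence
\begin{equation}\label{F}
T^{-1}\hat\varphi(z/T)\longrightarrow F(z)=\int_0^\infty e^{-zr-ir^b}dr ,
\end{equation}
locally uniformly in $\re z>0$. The Appendix shows that $F$ has a zero in this half plane. By Hurwitz's theorem, $\hat\varphi$ has a zero $z_\delta$ with $\re z_\delta>0$ for all small $\delta$. Equation~\eqref{laplace} cannot hold at $z_\delta$. Therefore $K_{12}$ is not $O(e^{\lambda t})$ for any $\lambda<\re z_\delta$.
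\end{proof}

In case (iii) the evolution is a channel at all times and the bath correlation function is integrable. Even so, the kernel is unbounded, however weak the coupling.

\section{The Reset Expansion and the Memory Kernel}

We now construct the kernel for a general system. Rule (b) of Lemma~\ref{lem} produces a chord $(t,r_1)$. We try to reset the bath at $r_1$. Either this succeeds and the evolution factorizes, or rule (c) produces a chord that crosses $r_1$. In that case we try again at the earlier end of the new chord.

To write the result, put $\kappa_0=1$ and
\[
\kappa_j=\kappa_{j-1}\,[\theta_j+(1-\theta_j)\chi_{r_j}],\qquad \Pi_n=\{(t,r_1),(u_2,r_2),\dots,(u_n,r_n)\}.
\]
Define
\begin{equation}\label{Kn}
K_n(t,r_n)=\int\prod_{j=1}^{n-1}dr_j\,d\theta_j\prod_{j=2}^ndu_j\,\kappa_{j-2}(u_j,r_j)\;\Phi[\kappa_{n-1};\Pi_n](t,r_n).
\end{equation}
The domain is $r_n<r_{n-1}<\dots<r_1<t$, with $r_{j-1}<u_j<t$ and $0\le\theta_j\le1$. In particular $K_1(t,r)=\Phi[1;(t,r)](t,r)$. Define also the scalar functions
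\begin{equation}\label{kn}
k_1=c,\qquad k_{n+1}(y)=\int_0^ydy'\,k_n(y')\int_{y-y'}^ydx\,c(x),\qquad k=\sum_{n\ge1}k_n .
\end{equation}

\begin{theorem}\label{th:exact}
At any coupling, the FV evolution obeys Eq.~\eqref{LP}, with $\cL_t$ given by Eq.~\eqref{L} and $K=\sum_{n\ge1}K_n$. The series converges locally uniformly, and $\|K_n(t,r)\|\le k_n(t-r)$.
\end{theorem}

\begin{proof}
Apply rule (c) to $\Phi[\kappa_{n-1};\Pi_n](t,s)$ with $\psi=\chi_{r_n}$. All marked chords lie in $[r_n,t]$, and $\kappa_{n-1}=1$ below $r_n$. By rule (d) the first term is $\Phi[\kappa_{n-1};\Pi_n](t,r_n)\Phi(r_n,s)$. The second term has the multiplier $\kappa_n$ and a new chord with $r_{n+1}<r_n<u_{n+1}$, weighted by $\kappa_{n-1}(u_{n+1},r_{n+1})$. Starting from rule (b), induction gives
\[
\partial_t\Phi(t,s)-\cL_t\Phi(t,s)=\sum_{n=1}^N\int_s^tdr\,K_n(t,r)\Phi(r,s)+R_N .
\]
The remainder $R_N$ is Eq.~\eqref{Kn} for $n=N+1$, with the last factor taken on $[s,t]$ and $r_{N+1}$ integrated over $(s,t)$.

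Put $y'=t-r_n$ and $y=t-r_{n+1}$. As $u_{n+1}$ ranges over $(r_n,t)$, the length of the new chord ranges over $(y-y',y)$. Rule (a) and $0\le\kappa\le1$ then give $\|K_n\|\le k_n$ and $\|R_N\|\le\int_0^{t-s}k_{N+1}$. With $\bar c=\sup c$, induction in Eq.~\eqref{kn} gives $k_n(y)\le\bar c\,(\bar cy^2/2)^{n-1}/(n-1)!$. So the series converges and $R_N\to0$.
\end{proof}

Together with Proposition~\ref{prop}, this settles the identifications sought in Ref.~\cite{Magpantay} for the present class of models.

(1) The Hamiltonian is $H_S+\sum_im_iX_i$.

(2) The Lindbladian comes from the white part $D$ of the covariance and from nothing else. It is absent for any bath with a continuous covariance.

(3) The kernel is $\sum_nK_n$. The FV exponent supplies only the lowest-order term of $K_1$.

Now let
\begin{equation}
\mu_0=\int_0^\infty c(x)\,dx,\qquad\mu_1=\int_0^\infty x\,c(x)\,dx .
\end{equation}
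The first is a rate and the second is dimensionless.

\begin{theorem}\label{th:moment}
Suppose $\mu_1<1$. Then, for every system and every $t$,
\begin{equation}\label{geom}
\int_{-\infty}^t\|K_n(t,r)\|\,dr\le\mu_0\mu_1^{\,n-1},\qquad\int_{-\infty}^t\|K(t,r)\|\,dr\le\frac{\mu_0}{1-\mu_1}.
\end{equation}
If also $c(x)\le A(1+x)^{-p}$ with $p>2$, then $\|K(t,r)\|\le A'(1+t-r)^{-p}$, where $A'$ depends only on $c$, $A$ and $p$.
\end{theorem}

\begin{proof}
At fixed $x$ and $y'$ in Eq.~\eqref{kn}, the variable $y$ ranges over $[\max(x,y'),\,x+y']$. This interval has length $\min(x,y')\le x$. Hence $\int k_{n+1}\le\mu_1\int k_n$, which proves Eq.~\eqref{geom}.

Next let $M_n=\int y\,k_n(y)\,dy$, so that $M_1=\mu_1$. Integrating $y$ over the same interval gives
\[
M_{n+1}=\int_0^\infty dy'\,k_n(y')\int_0^\infty dx\,c(x)\big[xy'+\tfrac12\min(x,y')^2\big].
\]
By dominated convergence, $\int c(x)\min(x,y')^2dx=o(y')$ as $y'\to\infty$. For any $\mu'\in(\mu_1,1)$ there is therefore a constant $B$ such that $M_{n+1}\le\mu'M_n+B\mu_0\mu_1^{n-1}$. It follows that $M=\sum_nM_n$ is finite.

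Summing Eq.~\eqref{kn} over $n$ gives
\[
k(y)=c(y)+\int_0^ydy'\,k(y')\int_{y-y'}^yc(x)\,dx .
\]
Choose $\eta\in(0,1)$ with $\varrho=\mu_1(1-\eta)^{-p}<1$. Put $Q(y)=\sup_{y'\le y}(1+y')^pk(y')$, which is finite because $k$ is locally bounded.

For $y'\le(1-\eta)y$ the inner integral is at most $y'A\eta^{-p}(1+y)^{-p}$. This range contributes at most $AM\eta^{-p}(1+y)^{-p}$. In the remaining range $k(y')\le Q(y)(1-\eta)^{-p}(1+y)^{-p}$, and the double integral of $c$ is at most $\mu_1$. Therefore
$Q(y)\le A(1+M\eta^{-p})+\varrho\,Q(y)$, which bounds $Q$ uniformly.
\end{proof}

By Proposition~\ref{prop}, keeping $K_1,\dots,K_n$ costs an error rate $\mu_0\mu_1^n/(1-\mu_1)$, and dropping memory older than $T$ costs an error rate $O(T^{1-p})$. The first rate tends to zero geometrically at fixed coupling, with no moment beyond the first. Unlike the kernels of Ref.~\cite{AN}, each $K_n$ contains all orders of the coupling, which is why no factorial appears.

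For the bath \eqref{family} with $\sigma>1$, one has $\mu_1=4\alpha\Gamma(1+\sigma)/(\sigma-1)$ and $p=1+\sigma$. Theorem~\ref{th:example}(i) shows that this exponent is the best possible.

\section{Smooth Resets and the Ohmic Bath}

When $c(x)\sim a/x^2$, the chords that cross a sharp reset have infinite total weight, since each scale of length contributes an amount of order $a$. We therefore remove them one scale at a time, beginning with the longest.

\begin{theorem}\label{th:ohmic}
Suppose $c(x)\le a/(\tau^2+x^2)$ with $0<a\le1/120$. Then, for every system,
\begin{equation}\label{ohmic}
\|K(t,r)\|\le\frac{13a}{\tau^2}\Big(1+\frac{t-r}{\tau}\Big)^{-2+60a}.
\end{equation}
In particular $\int_{-\infty}^t\|K(t,r)\|\,dr\le26a/\tau$.
\end{theorem}

\begin{proof}
Take $\tau=1$ and fix $s<t$.

\emph{Step 1: the expansion.} A \emph{state} consists of a multiplier $\kappa$, marked chords $\Pi$, a frontier $r\in(s,t)$ and a width $\ell>1$. We require that all marked chords lie in $[r,t]$, and that
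\begin{equation}\label{state}
\kappa(u,v)=1\quad\text{for }u,v<r,\qquad\qquad\kappa(u,v)=0\quad\text{for }v<r,\ \ r+\ell<u\le t .
\end{equation}
Rule (b) gives the initial states, with $\kappa=1$, $\Pi=(t,r)$ and $\ell=1+t-r$.

To each state apply rule (c). If $\ell\le2$, use $\psi=\chi_r$. If $\ell>2$, use the smooth reset
\begin{equation}
\psi(u,v)=\cos[\vartheta(u)-\vartheta(v)],\qquad\vartheta(u)=\min\Big\{\frac\pi2,\ \frac{\pi\max(u-r,0)}{\ell}\Big\}.
\end{equation}
This is a multiplier, because it is the Gram kernel of the unit vectors $(\cos\vartheta,\sin\vartheta)$. It equals $1$ for $u,v<r$ and vanishes for $v<r$, $u>r+\ell/2$. Equation~\eqref{interp} has three kinds of terms.

(A) No new chord appears. If $\ell>2$, we get a state with the same frontier and width $\ell/2$. If $\ell\le2$, rule (d) gives $\Phi[\kappa;\Pi](t,r)\Phi(r,s)$, and the history ends.

(B) A chord with $v\ge r$ appears, which requires $\ell>2$. We keep the frontier and the width.

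(C) A chord with $v=r-x<r$ appears. The new frontier is $r-x$ and the new width is $\ell+x$.

Conditions \eqref{state} are preserved in each case. In case (C) this is because $r+\ell$ is unchanged and $\kappa^\theta$ vanishes wherever $\kappa$ does.

\emph{Step 2: the weights.} Give each new chord the weight $\kappa(1-\psi)\,c(u-v)$, and the initial chord the weight $c(t-r)$. By rule (a), the product of the weights along a history bounds the norm of its contribution. For the smooth reset,
\[
1-\psi(u,v)\le\min\{1,\ \pi^2(u-v)^2/2\ell^2\}.
\]
In case (B) we need $v<r+\ell/2$, so the total weight is at most
\begin{equation}\label{wB}
\frac\ell2\int_0^\infty\frac{a}{z^2}\min\Big\{1,\frac{\pi^2z^2}{2\ell^2}\Big\}dz=\frac{\pi a}{\sqrt2}\le3a .
\end{equation}

In case (C) we need $u=r+w$ with $0\le w\le\ell$, by Eq.~\eqref{state}. If $\ell>2$, then $1-\psi\le\pi^2w^2/2\ell^2$. Also $(w/\ell)/(w+x)\le1/(\ell+x)$ for $w\le\ell$. The weight per unit $x$ is therefore at most
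\begin{equation}\label{wC}
\frac{\pi^2a}2\int_0^\ell\frac{(w/\ell)^2}{(w+x)^2}\,dw\le\frac{5a\ell}{(\ell+x)^2}.
\end{equation}
If $\ell\le2$, it is at most $a\ell/(1+x^2)$. This obeys the same bound, because $(2+x)^2\le5(1+x^2)$.

\emph{Step 3: two inequalities.} Put $\epsilon=20a\le1/6$ and
\[
Z(\ell)=(2\ell)^\epsilon,\qquad V(\ell,y)=100a\,\ell^{1-\epsilon}(\ell+y)^{-1+2\epsilon}\,y^{-1+\epsilon}.
\]
We claim that, for $\ell>1$ and $y>0$,
\begin{align}
Z(\ell/2)+3aZ(\ell)+\int_0^\infty\frac{5a\ell}{(\ell+x)^2}Z(\ell+x)\,dx&\le(1-\epsilon/5)\,Z(\ell),\label{Z}\\
V(\ell/2,y)+3aV(\ell,y)+\frac{5a\ell\,Z(\ell+y)}{(\ell+y)^2}+\int_0^y\frac{5a\ell}{(\ell+x)^2}V(\ell+x,y-x)\,dx&\le V(\ell,y).\label{V}
\end{align}
By convexity, $0.89\le2^{-\epsilon}\le1-0.65\epsilon$. The left side of Eq.~\eqref{Z}, divided by $Z(\ell)$, equals
\[
2^{-\epsilon}+3a+\frac{5a}{1-\epsilon}\le1-0.65\epsilon+0.15\epsilon+0.3\epsilon ,
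\]
which proves Eq.~\eqref{Z}.

For Eq.~\eqref{V}, put $S=\ell+y$ and $\xi=y/S\in(0,1)$. Differentiating $[(y-x)/(\ell+x)]^\epsilon$ in $x$ shows that
\begin{equation}\label{beta}
\int_0^y(\ell+x)^{-1-\epsilon}(y-x)^{\epsilon-1}dx=\frac{(y/\ell)^\epsilon}{\epsilon S}.
\end{equation}
Divide the four terms on the left of Eq.~\eqref{V} by $V(\ell,y)$.
\begin{itemize}
\item The first is $2^{-\epsilon}(1+\xi)^{-(1-2\epsilon)}$. Since $(1+\xi)^{-2/3}\le1-0.37\xi$ on $[0,1]$, it is at most $1-0.65\epsilon-0.32\xi$.
\item The second is $0.15\epsilon$.
\item The third is $0.05\cdot2^\epsilon(\ell/S)^\epsilon y^{1-\epsilon}/S$. Since $y^{1-\epsilon}\le y+\epsilon$ and $S>1$, it is at most $0.06(\xi+\epsilon)$.
\item The fourth is $5a\xi/\epsilon=0.25\xi$, by Eq.~\eqref{beta}.
\end{itemize}
The sum is at most $1-0.44\epsilon-0.01\xi$, which proves Eq.~\eqref{V}.

\emph{Step 4: summation.} Since $Z\ge1$, Eqs.~\eqref{wB}, \eqref{wC} and \eqref{Z} bound the total weight of the histories that have not ended after $N$ steps by
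$(1-\epsilon/5)^N\int_0^\infty c(x)Z(1+x)\,dx$. This tends to zero, so only ended histories contribute.

Start from any state of width $\ell$, and sort the ended histories by the further distance $y$ that the frontier has moved. Their weight is bounded by the measure
\[
Z(\ell)\,\delta_0(dy)+V(\ell,y)\,dy .
\]
This follows by induction on the maximal number of steps, using Eq.~\eqref{Z} for the atom and Eq.~\eqref{V} for the density. When $\ell\le2$, the ending term (A) has weight $1\le Z(\ell/2)$, so it is covered as well.

A history that ends at the frontier $r$ involves only chords in $[r,t]$, and its factor in front of $\Phi(r,s)$ does not depend on $s$. The ended histories thus give Eq.~\eqref{LP} with some kernel, which equals $K$ by Proposition~\ref{prop}. Put $y=t-r$ and sum over the length $x$ of the initial chord. Using $c(x)\le2a/(1+x)^2$ and Eq.~\eqref{beta} with $\ell=1$, we obtain
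\begin{align*}
\|K(t,r)\|&\le c(y)Z(1+y)+\int_0^yc(x)\,V(1+x,y-x)\,dx\\
&\le2^{1+\epsilon}a\,(1+y)^{-2+\epsilon}+10a\,(1+y)^{-2+2\epsilon}y^\epsilon\;\le\;13a\,(1+y)^{-2+3\epsilon}.
\end{align*}
Since $3\epsilon=60a\le1/2$, both claims follow.
\end{proof}

For the Ohmic bath $J=\alpha\omega e^{-\omega\tau}$ at zero temperature, the hypothesis holds with $a=4\alpha$. By Theorem~\ref{th:example}(ii), the number $60$ in Eq.~\eqref{ohmic} cannot be replaced by anything smaller than $1$. The worst-case exponent therefore differs from that of the bath by an amount of exact order $a$.

The theorem also holds uniformly at low temperature. At inverse temperature $\beta$,
\[
C(t)=\frac{\alpha}{(\tau+it)^2}+2\alpha\sum_{n\ge1}f(\tau+n\beta),\qquad f(x)=\re\frac1{(x+it)^2}.
\]
The sum differs from $\beta^{-1}\int_\tau^\infty f=(\tau/\beta)/(\tau^2+t^2)$ by at most $\int_\tau^\infty|f'|\le2/(\tau^2+t^2)$. One may thus take $a=4\alpha(5+2\tau/\beta)$. For every system and every $\beta\ge\tau$, Proposition~\ref{prop} then shows that dropping memory older than $T$ costs an error rate of at most $(26a/\tau)(1+T/\tau)^{-1+60a}$, provided $\alpha\le1/3360$.

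\section{Conclusion}

The FV evolution of a finite system in a Gaussian bath obeys a unique Lindblad Plus equation. Its local part is Eq.~\eqref{L}, and its kernel is the sum of the terms \eqref{Kn}. At weak coupling the kernel decays for every system and every drive, as long as the bath correlations fall off at least as fast as $t^{-2}$. For faster power laws it inherits the exponent of the bath. At $t^{-2}$ the exponent shifts by an amount proportional to the coupling. For the sub-Ohmic baths \eqref{family}, the kernel can grow exponentially at any coupling.

The constants in Theorem~\ref{th:ohmic} have not been optimized, and the best coefficient of $a$ in the exponent, which lies between $1$ and $60$, remains open. Our estimates require bounded coupling operators and a Gaussian bath. They do not cover the coupling through an unbounded position operator or the anharmonic baths considered formally in Ref.~\cite{Magpantay}. Extending them to those cases is the natural next problem.

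\appendix
\section*{Appendix. Details of the Zero of the Function in Equation (\ref{F})}
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

Let $0<b<1$. For large $\Lambda$, substitute $r=\Lambda^{1/b}v$ and $z=\Lambda^{-1/b}(\zeta-ib\Lambda)$ in Eq.~\eqref{F}. Then
\begin{equation}\label{A1}
F(z)=\Lambda^{1/b}\int_0^\infty e^{-\zeta v}e^{-i\Lambda P(v)}dv,\qquad P(v)=v^b-bv .
\end{equation}
The only stationary point of $P$ is $v=1$, where $P=1-b$ and $P''=-b(1-b)$. We show that its contribution can cancel that of the end point $v=0$. Put
\[
E=\Gamma(1+1/b)\,e^{-i\pi/2b},\qquad B=e^{i\pi/4}\sqrt{\frac{2\pi}{b(1-b)}},
\]
and choose $\zeta_\Lambda$, with $|\im\zeta_\Lambda|\le\pi$, so that
\begin{equation}\label{A2}
\Lambda^{1/b-1/2}\,B\,e^{-i\Lambda(1-b)}e^{-\zeta_\Lambda}=-E .
\end{equation}
Then $\re\zeta_\Lambda=(1/b-1/2)\ln\Lambda+O(1)$. Let $\zeta=\zeta_\Lambda+w$ with $|w|\le1$. All estimates below are uniform in $w$.

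Split Eq.~\eqref{A1} with a fixed smooth partition of unity $g_0+g_1+g_2=1$. The three functions are supported in $[0,1-b/4]$, $[1-b/2,1+b/2]$ and $[1+b/4,\infty)$ respectively.

On the support of $g_2$, $|P'|$ is bounded below and all derivatives of $P'$ are bounded. After $n$ integrations by parts this piece is $O(\Lambda^{1/b}(\ln\Lambda/\Lambda)^n)$, which tends to zero for large $n$.

For $g_1$ we use the stationary phase formula \cite[Theorem 7.7.5]{Hormander}. For smooth $U$ supported in $[1-b/2,1+b/2]$, it gives
\[
\int U(v)e^{-i\Lambda P(v)}dv=\Lambda^{-1/2}B\,e^{-i\Lambda(1-b)}\,U(1)+O\big(\Lambda^{-3/2}\|U\|_{C^4}\big).
\]
Take $U=g_1e^{-\zeta(v-1)}$, for which $U(1)=1$ and $\|U\|_{C^4}=O(\Lambda^{1/2}\ln^4\Lambda)$. The error is $o(\Lambda^{-1/2})$. By Eq.~\eqref{A2}, this piece of $F$ tends to $-Ee^{-w}$.

For $g_0$ substitute $q=\Lambda v^b$. This piece becomes
\begin{equation}
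\frac1b\int_0^\infty q^{1/b-1}\,A_\Lambda(q)\,e^{-i\phi_\Lambda(q)}dq,\qquad A_\Lambda=g_0(v)e^{-\zeta v},\qquad\phi_\Lambda=q-b\Lambda v .
\end{equation}
On the support, $\phi_\Lambda'=1-v^{1-b}$ is bounded below by a positive constant. Since $|\zeta|\le2\re\zeta$ for large $\Lambda$, each derivative $(q\partial_q)^n$ of $A_\Lambda$ and of $1/\phi'_\Lambda$ is bounded there, uniformly in $\Lambda$. Separate the region of large $q$ by a fixed smooth cutoff. In that region every integration by parts gains a factor $1/q$, so after finitely many of them dominated convergence applies. As $\Lambda\to\infty$, we have $A_\Lambda\to1$ and $\phi_\Lambda\to q$, with all derivatives, on compact subsets of $(0,\infty)$. The limit of this piece is therefore the Abel-summed integral $b^{-1}\int_0^\infty q^{1/b-1}e^{-iq}dq=E$.

Altogether $F(z)\to E(1-e^{-w})$, uniformly for $|w|\le1$. The limit has a simple zero at $w=0$. By Hurwitz's theorem, $F$ has a zero with $|w|<1$ for every large $\Lambda$. At this zero $\re z=\Lambda^{-1/b}\re\zeta>0$, as required in the proof of Theorem~\ref{th:example}(iii).

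\end{document}
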